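# Circuit Fragmentation with $k$ Missing Qubits: Matching Lower and Upper Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fragmentation lets a quantum processor evaluate circuits wider than itself, at a cost that is usually exponential in the number of cuts. We determine the best possible cost when the fragments are used as black boxes. For a circuit of $M$ gates that is $k$ qubits too wide, the worst-case number of fragment calls is $M^{\Theta(k)}$. This holds for $k$ between a constant and a constant multiple of $\log M$, on processors with at least $k\log_2M$ qubits. The main contribution is the lower bound, which allows inverse and controlled calls, mid-circuit measurement, adaptivity and arbitrary postprocessing. It excludes every black-box scheme with running time $g(k)\,\mathrm{poly}(n,M)$ on $n$ qubits, whatever the function $g$. The bound is matched by an unbiased scheme with constant sampling overhead.

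---

The number of qubits limits what present quantum processors can run. Peng *et al.* [1] showed how to evaluate a wide circuit from narrower fragments, with an overhead $2^{O(K)}$ for $K$ cuts. Ayral *et al.* [2] carried this out on a 20-qubit chip, including for circuits larger than the chip. Earlier, Bravyi, Smith and Smolin [3] had added $k$ "virtual" qubits at cost $2^{O(kd)}$ when each qubit takes part in at most $d$ two-qubit gates. The overhead of wire cutting has since been lowered to $O(4^K)$ [4], and to a polynomial for trees of fragments [5].

The known lower bounds each concern a restricted family of methods: quasiprobability decompositions [4], [6], measure-and-prepare cuts [5], [7], [8], or schemes that alter the circuit only at the cuts [9]. Marshall, Tura and Dunjko [9] asked whether the cost can be exponential only in the number of qubits removed and polynomial in everything else. They left this open for general schemes. Query–space tradeoffs for short-output problems have recently been proved for classical oracles [10], [11], but they do not answer this question.

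Here, we answer it in the negative for schemes that use fragments as black boxes on one processor. The degree of the polynomial must grow linearly with the number of missing qubits. To show that this growth is the right one, we also combine known algorithmic tools into a scheme that attains it. For fixed $k$, that scheme replaces the exponential cost of the method used in [2] by a polynomial one. The work is theoretical, and we report no experiments or simulations.

## I. Methods: black-box fragments, free unitaries and recombination

### A. Basics of black-box fragmentation

A circuit $\mathcal C$ acts on $n+k$ qubits and has at most $M$ gates in a known layout. Each gate is either a known one- or two-qubit gate or a *fragment*, meaning an unknown unitary on at most $n-2$ qubits. The task is to estimate
$$v(\mathcal C)=\langle 0|\mathcal C^\dagger Z_1\mathcal C|0\rangle .$$

A *protocol* runs on $n$ qubits initialized in $|0\rangle$ and alternates two operations.

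- A *call* applies a fragment or its inverse to any qubits, optionally controlled by the remaining ones.
- An *instrument* is any quantum operation, whose Kraus label is appended to a classical *record*.

Both may depend arbitrarily on the record. We require only that the record contain at most $2^{n/4}$ bits. The cost is the maximum number of calls.

Measuring and resetting all qubits is an instrument, so one protocol comprises all shots of an experiment. Damping, dephasing, depolarizing and readout noise, as modeled in [2], are also instruments.

The hard circuits will be built from independent Haar-random unitaries $U_1,\dots,U_m$ of dimension $D=2^{n+k-2}$. We identify the processor with the range of a projector $P\in M_D(\mathbb C)$. Its normalized trace is $1/r$, where $r=2^{k-2}$.

We analyze protocols as products of *steps*. A step maps $\xi\otimes|z\rangle$ to $\sum_oK_{z,o}\xi\otimes|z,o\rangle$, where $z$ is the record. There are two kinds.

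- In a *fixed step*, the $K_{z,o}\in M_D$ do not depend on the $U_p$, and $\sum_oK_{z,o}^\dagger K_{z,o}\le1$.
- A *query step* has a single outcome and an index $p$ independent of $z$, with
$$K_z=A_{z,0}+\sum_{i=1}^8A_{z,i}\,U_p^{(-1)^i}A'_{z,i}.$$
The matrices $A,A'$ are fixed contractions. We require $K_z$ to remain a contraction when $U_p$ is replaced by any unitary on $\mathbb C^D$ tensored with another space.

A step is *narrow* if all its operators satisfy $K=PKP$. We write $\pi=|0\rangle\langle0|\in M_D$.

### B. Replacing random unitaries by free ones

Consider the free product of $M_D$, with its normalized trace, and $m$ free Haar unitaries $u_1,\dots,u_m$. It acts by left multiplication on a Hilbert space $\mathcal H$ with orthonormal basis the reduced words
$$\sigma_j\,u_{p_j}^{\pm1}\,\sigma_{j-1}\cdots\sigma_1\,u_{p_1}^{\pm1}\,\sigma_0 .$$
Here the $\sigma_i\in M_D$ are Pauli strings, and "reduced" means that no subword $u_p^{\pm1}Iu_p^{\mp1}$ occurs. Up to phases, words multiply as elements of a group. The role of the state $|0\rangle$ is played by the unit vector $\Omega=\sqrt D\,\pi\in M_D\subset\mathcal H$. A word stores past queries much as the path-recording oracle of [12] does, except that it keeps their order.

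**Lemma 1.** *Let $m\le D$, and let $T$ be a product of $L$ steps with at most $\mathcal N\le\exp(D^{1/4})$ possible records at each time. Then*
$$\Big|\,\mathbb E\|T(U)|0\rangle\|^2-\|T(u)\Omega\|^2\Big|=O(L^3D^{-1/8}).$$

The proof interpolates by unitary Brownian motion, as in Parraud [13]. It starts from independent diagonal copies, as in [14]. The additional work lies in handling the records. We use three published facts, with Hilbert–Schmidt metrics throughout.

1. Independent Haar unitaries on $\mathbb C^D\otimes\mathbb C^E$, together with $M_D\otimes1$, converge in expected moments to the free product above as $E\to\infty$ [15].
2. Haar measure on $U(D)$ satisfies a log-Sobolev inequality with constant $6/D$ [16].
3. The group $SU(N)$ has Ricci curvature $N/2$. Hence the heat semigroup generated by $\Delta/N$ contracts Lipschitz constants by $e^{-t/2}$, and its kernels have log-Sobolev constant $O(1/N)$ uniformly in $t$ [17].

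Log-Sobolev inequalities tensorize, and they imply Poincaré inequalities and Gaussian concentration.

*Proof.* We may assume $L\le D$. Put $N=DE$, and let $\Pi_j=1\otimes|j\rangle\langle j|$ on $\mathbb C^D\otimes\mathbb C^E$. Let $\xi$ purify $\pi\otimes1/E$, and set $f(V)=\|T(V)\xi\|^2$ for $V\in U(N)^m$.

Take $V_p=W_p(t)\bigoplus_jU_p^{(j)}$. The $U_p^{(j)}$ are independent Haar unitaries, and the $W_p$ are independent Brownian motions on $SU(N)$ with generator $\Delta/N$. At $t=0$, $\mathbb Ef$ is the first quantity in the lemma. At $t=\infty$ the $V_p$ are Haar distributed, so $\mathbb Ef$ tends to the second quantity as $E\to\infty$. All bounds below are uniform in $E$.

*The time derivative.* Let $\partial_X$ differentiate along $V_p\mapsto V_pe^{sX}$. Define
$$\mathcal L=N^{-1}\sum_{p,X}\partial_X^2,\qquad \mathcal L'=D^{-1}\sum_{p,X}\partial_X^2 .$$
In $\mathcal L$, $X$ runs over an orthonormal basis of the anti-Hermitian matrices. In $\mathcal L'$, it runs over such a basis of the block-diagonal ones.

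The law of $V$ is invariant under right multiplication by block-diagonal unitaries, including scalars. So $\mathcal L'f$ and the scalar direction of $\mathcal Lf$ have mean zero, and
$$\tfrac{d}{dt}\mathbb Ef=\mathbb E(\mathcal L-\mathcal L')f .$$

Write $f=\langle\xi|T^\dagger T|\xi\rangle$ as a product of $2L$ factors. Terms in which both derivatives hit the same factor cancel between $\mathcal L$ and $\mathcal L'$. Apply the identity $\sum_XXYX=-\operatorname{Tr}(Y)\,1$ to the others, on the whole space for $\mathcal L$ and in each block for $\mathcal L'$. This leaves $O(L^2)$ terms
$$\pm2\,\Big\langle\xi\Big|\,Y_3\sum_j\Pi_j\Big(\frac{\operatorname{Tr}\Pi_jY_2}{D}-\frac{\operatorname{Tr}Y_2}{N}\Big)Y_1\,\Big|\xi\Big\rangle. \tag{1}$$
The $Y_i$ are contractions, and the traces do not act on records.

After complex conjugation if necessary, $Y_1$ ends within $T$, and $Y_2$ maps each record $z$ to extensions $z'$ of $z$. Define the vectors
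$$y_{z,j}=\big(D^{-1}\operatorname{Tr}\Pi_j(Y_2)_{z'z}\big)_{z'},\qquad \delta_{z,j}=y_{z,j}-E^{-1}\sum_iy_{z,i}.$$
The squared modulus of (1) is at most $4\sum_{z,j}\omega_{z,j}\|\delta_{z,j}\|^2$, where $\omega_{z,j}$ is the weight of $Y_1\xi$ on $(z,j)$. We have $\sum\omega_{z,j}\le1$, $\omega_{z,j}\le D/E$ and $\|\delta_{z,j}\|\le2$.

*The fluctuations.* Fix $z$ and $j$. Differentiating $Y_2$ produces $O(L)$ terms $\pm Y''XY'$, with $Y',Y''$ contractions. Each contributes $\pm D^{-1}\operatorname{Tr}(XM_{z'})$ to coordinate $z'$ of $\partial_Xy_{z,j}$, where
$$M_{z'}=\sum_{z''}Y'_{z''z}\,\Pi_j\,Y''_{z'z''}.$$
Let $(\Theta_i)$ be either the family $(\Pi_i)$, of rank $N'=D$, or the single projector $1$, of rank $N'=N$. We claim that
$$\sum_{z',i}\|\Theta_iM_{z'}\Theta_i\|_{\rm HS}^2\le DN'. \tag{2}$$

If $z''$ is recorded no later than $z'$, it is a prefix of $z'$ and $M_{z'}$ has one term. The left side of (2) is then at most
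$$\sum_{i,z''}\|\Theta_iY'_{z''z}\Pi_j\|_{\rm HS}^2\sum_{z'}\|Y''_{z'z''}\Theta_i\|_{\rm HS}^2\le DN'.$$
Otherwise $z''$ extends $z'$. Since $\sum_{z''}\|\Pi_jY''_{z'z''}\|^2_{\rm HS}\le D$, Cauchy–Schwarz gives
$$\|M_{z'}\|_{\rm HS}^2\le D\sum_{z''\text{ extends }z'}\|Y'_{z''z}\Pi_j\|_{\rm HS}^2 .$$
Summing over $z'$ gives at most $D^2$. This proves (2).

Apply the Poincaré inequality to each coordinate. Its constant is $O(1/N')$, with $N'=D$ for the $U_p^{(j)}$ and $N'=N$ for the $W_p$. By (2),
$$\mathbb E\|y_{z,j}-\mathbb Ey_{z,j}\|^2=O(L^2/D).$$
By permutation symmetry, $\mathbb Ey_{z,j}$ does not depend on $j$. Hence $\mathbb E\|\delta_{z,j}\|=O(L/\sqrt D)$.

The function $\|\delta_{z,j}\|$ is $O(L)$-Lipschitz. It therefore exceeds some $\lambda=O(L\sqrt{\log(\mathcal ND)/D})$ with probability at most $1/(\mathcal ND^2)$. Consequently $\mathbb E\sum\omega_{z,j}\|\delta_{z,j}\|^2\le\lambda^2+4/D$, and
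$$\big|\tfrac d{dt}\mathbb Ef\big|=O(L^3D^{-3/8}).$$

*Mixing.* Bounding each record separately shows that $f$ is $O(\mathcal NL/\sqrt E)$-Lipschitz. The diameter of $SU(N)^m$ is $O(\sqrt{mN})$. By fact 3, $\mathbb Ef$ is within $O(\mathcal NL\sqrt{mD}\,e^{-t/2})$ of its value at $t=\infty$. This is below $1/D$ at some $t=O(D^{1/4})$. Integrating the derivative up to that time proves the lemma. ∎

### C. Propagation through a narrow processor

The words whose leftmost Pauli string is $I$ are the vertices of a tree rooted at $I$. The children of $x$ are the reduced words $u_p^{\pm1}\sigma x$, and the corresponding edge has label $(u_p^{\pm1},\sigma)$. We have $\mathcal H=\bigoplus_xM_D\,x$. Matrices preserve the vertex, and each $u_p^{\pm1}$ moves it along one edge.

We write $[\,\cdot\,]$ for the projector onto the vertices satisfying a condition. The *cone* $C_e$ is the set of vertices below an edge $e$, and also the projector onto that set. We need three more notions.

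- A *run* is a path leading away from the root, with letters $u_p,u_{p+1},u_{p+2},\dots$ and with $\sigma=I$ on every edge after the first. It represents consecutive unitaries composed without disturbance.
- An edge is *$\ell$-ripe* if it is immediately preceded by at least $\ell$ edges of the same run.
- A function $F$ on vertices is *$\ell$-admissible* if its increment from parent to child lies in $[0,1/\ell]$ on $\ell$-ripe edges and vanishes on all others.

For example, let $F_\ell(x)$ be $1/\ell$ times the number of $\ell$-ripe edges between the root and $x$. This function is $\ell$-admissible.

The next lemma is the core of the argument. Making runs longer by a constant factor costs a factor $r^{\Omega(1)}$ in time.

**Lemma 2.** *Let $B\ge256$ be an integer with $B^{14}\le r$. Let $h\ge0$ be an integer, $L=B^h$ and $\ell=2\cdot44^h$. For every product $T$ of at most $L$ narrow steps, every $\ell$-admissible $F$, every real $a$ and every integer $i\ge0$,*
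$$\big\|[F\ge a+i]\;T\;[F\le a]\big\|\le B^{-i}. \tag{3}$$

*Proof.* For $h=0$, one step changes $F$ by at most $1/2$, so (3) holds. Assume (3) for $(L,\ell)$. We prove it for $(BL,44\ell)$.

Call $T=T_B\cdots T_1$ a *stretch* if each $T_t$ is a product of at most $L$ narrow steps, possibly none. Any consecutive subproduct of a stretch is a stretch. "Ripe" means $\ell$-ripe unless stated otherwise.

*(i) A crude bound.* Let $F$ be $\ell$-admissible. Decompose according to the first $t$ after which $F>a+ti$. By (3),
$$\big\|[F>a+Bi]\,T\,[F\le a]\big\|\le B^{1-i}. \tag{4}$$

*(ii) Crossing one run.* Let $e$ and $e'$ be the first and last edges of a run of at least $2\ell$ edges. We claim that
$$\|C_{e'}\,T\,(1-C_e)\|\le B^{-6}. \tag{5}$$
This is the only place where narrowness is used.

We may assume that the run has exactly $2\ell$ edges, spelling $w=u_{p+2\ell-1}\cdots u_p$, and that $T$ contains at least one step. Distinct incoming records have orthogonal images, so we fix the incoming record. Then $T$ is a column of left multiplications by elements $T_z=T_zP$. Let $\widehat T_z(g)$ be the coefficient of the word $g$ in $T_z$. For basis words $x,y$,
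$$|\langle y,T_zx\rangle|=|\widehat T_z(yx^{-1})|.$$

Write the lower endpoint of $e$ as $u_px_0$. A word in $C_{e'}$ has the reduced form $y=y'wx_0$. A word outside $C_e$ equals $x=x'x_0$, where the reduced word $x'$ does not end in $u_pI$. Thus $yx^{-1}=y'wx'^{-1}$ is already reduced. Distinct pairs $(x,y)$ with $yx^{-1}=g$ therefore give distinct occurrences of $w$ in $g$. (Counting occurrences of a subword is the device behind Brooks's quasimorphisms [18].)

These occurrences are disjoint, and each contains at least $\ell$ ripe edges. So there are at most $F_\ell(g)$ of them. Regard $P$ as a vector of $\mathcal H$, located at the root and of squared norm $1/r$. By (4),
$$\|C_{e'}T(1-C_e)\|_{\rm HS}^2\le\sum_{z,g}F_\ell(g)|\widehat T_z(g)|^2\le B\sum_{i\ge0}\big\|[F_\ell>Bi]\,TP\big\|^2\le\frac{3B}r .$$
This is at most $B^{-12}$, which proves (5).

*(iii) Crossing any one of many runs.* Take a family of ripe edges $e$ with disjoint cones, each of which can be continued as a run for $14\ell$ further edges. The continuation is unique. Let $C_e^j$ be the cone of the edge $j\ell$ positions after $e$. Write $C^j_S=\sum_{e\in S}C_e^j$ for a subfamily $S$, and $C^j$ for the whole family. We claim that
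$$\|C^{14}\,T\,(1-C^0)\|\le5B^{-4}. \tag{6}$$

Apply (3) to the function that increases by $1/\ell$ on each edge of the runs in $S$. This gives
$$\|C_S^{j+6}T_t(1-C_S^j)\|\le B^{-6}\qquad(j=0,6). \tag{7}$$
Set $\widetilde T_t=\sum_eC_e^6T_tC_e^6$. For a uniformly random subfamily $S$,
$$C^6T_tC^6-\widetilde T_t=4\,\mathbb E_S\,C_S^6T_tC_{S^c}^6 .$$
Since $C^6_{S^c}\le1-C^0_S$, this difference has norm at most $4B^{-6}$.

Decomposing by the last entry into $C^6$ gives
$$C^{14}T(1-C^0)=\sum_tC^{14}(C^6T_BC^6)\cdots(C^6T_{t+1}C^6)\,C^6T_t(1-C^6)\,T_{t-1}\cdots T_1(1-C^0).$$
In each term, replace every $C^6T_sC^6$ by $\widetilde T_s$. Using (7), also replace the projector $C^6$ to the left of $T_t$ by $C^6-C^{12}$. The error is at most $4B^{-5}$ per term.

The operator $C^{14}\widetilde T_B\cdots\widetilde T_{t+1}(C^6-C^{12})$ is a direct sum over $e$. Decomposing by the first exit from $C_e^6$, its $e$-th summand equals
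$$C_e^{14}T_B\cdots T_{t+1}(C_e^6-C_e^{12})-\sum_{s>t}C_e^{14}T_B\cdots T_{s+1}(1-C_e^6)\,Y_s$$
for certain contractions $Y_s$. There are at most $B$ terms here. Each contains a stretch leading from outside $C_e^{12}$ into $C_e^{14}$, so (5) bounds it by $B^{-6}$. Altogether we obtain $B(4B^{-5}+B^{-5})$, which is (6).

*(iv) Progress at the next scale.* Let $F$ be $44\ell$-admissible and put $G=44F$. Then $G$ is $\ell$-admissible. We claim that
$$\big\|[G\ge a+15]\,T\,[G\le a]\big\|\le\eta:=31B^{-3}. \tag{8}$$
We may assume that $G\le a$ at the root, since otherwise the operator vanishes.

Call an edge *inner* if $G>a$ at its lower end. Let $G'(y)$ be $1/\ell$ times the number of ripe inner edges on the path to $y$. This function is $\ell$-admissible and vanishes on $\{G\le a\}$.

Suppose $G(y)\ge a+15$. Consider the last edge on the path to $y$ at which $G$ increases. The $15\ell$ edges ending with it are inner. Since it is $44\ell$-ripe, they form a run of ripe edges. On one of the first $\ell$ of them, $G'$ reaches a positive integer $j$, and the run then continues for at least $14\ell$ edges.

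For each $j$, the edges on which $G'$ reaches $j$ have disjoint cones, all contained in $\{G>a\}$. Those that can be continued for $14\ell$ edges form a family as in (iii). So either $G'(y)>6B$, or $y$ lies in the set $C^{14}$ of one of $6B$ such families. By (4) and (6), the norm in (8) is at most $B^{-5}+6B\cdot5B^{-4}\le\eta$.

*(v) Recovering the exponential tail.* Let $\chi(x)\le1$ be the supremum of $\|[G\ge a+x]T[G\le a]\|$ over all stretches $T$ and all $a$. It is nonincreasing in $x$.

Take $x>22$, $b=a+21$ and $\Pi=[G>b]$. Between the two outer projectors, $T$ can be replaced by
$$\Pi T-T\Pi=\sum_tT_B\cdots T_{t+1}\big(\Pi T_t(1-\Pi)-(1-\Pi)T_t\Pi\big)T_{t-1}\cdots T_1 .$$
By (8), each term with a minus sign contributes at most $\eta\,\chi(x-22)$.

In each term with a plus sign, split the output of $T_t$ into layers $b+s<G\le b+s+1$, for integers $s\ge0$. Split its input at $G=a+15$. By (3) and (8), the amplitude reaching layer $s$ is at most
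$$\eta B^{-s}+B^{-6-s}\le2\eta B^{-s}.$$
The remaining factors contribute at most $\chi(x-22-s)$. Hence
$$\chi(x)\le3B\eta\sum_{s\ge0}B^{-s}\chi(x-22-s).$$

We deduce that $\chi(x)\le B^{1-x/22}$. This is trivial for $x\le22$. For larger $x$ it follows by induction on $\lceil x\rceil$, because $\sum_sB^{-21s/22}\le2$ and $6B^2\eta=186/B\le1$. Thus $\chi(44i)\le B^{1-2i}\le B^{-i}$ for $i\ge1$, which is (3) at the next scale. ∎

**Lemma 3.** *With the parameters of Lemma 2, let $m=(h+1)\ell$ and $w=u_m\cdots u_1$. Let $\Psi$ be obtained from $\Omega$ by at most $B^h$ narrow steps followed by one fixed step. Then*
$$\|\pi w^\dagger\Psi\|\le B^{-h}+D^{-1/2}.$$

*Proof.* Words that begin on the left with $w$ have $F_\ell\ge h$. By Lemma 2, their total amplitude in $\Psi$ is at most $B^{-h}$.

For any other word $g$, the leading letter $u_1^{-1}$ of $w^\dagger g$ does not cancel. These words $w^\dagger g$ are therefore distinct vertices $x$. The vectors $\pi x$ are orthogonal and have norm $D^{-1/2}$. ∎

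### D. Coherent recombination

This subsection serves only the upper bound, and its ingredients are known. The halving recursion is that of Savitch [19] and of Aaronson and Chen [20]. Multiplication by commutators on three levels goes back to Ben-Or and Cleve [21], and Kang and Su [22] give a Hamiltonian version. Unbiased time evolution by a Poisson number of rotations is due to Granet and Dreyer [23] and Kiumi and Koczor [24].

Reserve two ancilla qubits, and denote their basis states $00,01,10,11$ by $1,2,3,4$. Let $Z$ act on the second ancilla. For a contraction $A$ on the other $n-2$ qubits, put
$$X_{ij}(A)=|i\rangle\langle j|\otimes A+|j\rangle\langle i|\otimes A^\dagger .$$
A *sampler for $A$ at scale $\gamma$* is a random circuit $W$ such that $R=WZW^\dagger$ has mean $X_{12}(A)/\gamma$. Signs of $R$, phases of $A$ and relabelings of levels cost $O(1)$ ancilla gates. Also $e^{i\theta R}=We^{i\theta Z}W^\dagger$.

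**Lemma 4.** *There is a universal constant $\gamma_0$ for which the following hold.*

1. *A fragment, or a known contraction on at most two qubits, has a sampler of size $O(1)$ at scale 1.*
2. *Samplers for $A$ and $A'$ at scale $\gamma$ give one for $AA'$ at scale $2\gamma^2$. The expected size grows by a constant factor.*
3. *A sampler at scale $\gamma\ge1$ gives one at scale $\gamma_0$. The expected size grows by a factor $O(\gamma^2)$.*

*Proof.* 1. For unitary $A$, the operators $X_{12}(A)\pm X_{34}(A)$ are conjugates of $Z$ by ancilla gates and one controlled $A$. Choose the sign at random. By the singular value decomposition, a contraction is the mean of two unitaries.

2. Draw independent $R,R'$ with means $X_{12}(A)/\gamma$ and $X_{23}(A')/\gamma$, and a uniform sign $\varsigma$. The operator $\varsigma\,e^{i\varsigma\pi R/4}R'e^{-i\varsigma\pi R/4}$ has mean
$$\tfrac i2[\mathbb ER,\mathbb ER']=X_{13}(iAA')/(2\gamma^2).$$

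3. Let $H=X_{12}(A)$ and $t\ne0$. Choose $\theta$ with $\tan\theta=1/(2t\gamma)$, and write $s=\sin\theta$, $c=\cos\theta$ and
$$\lambda=t\gamma/(sc)=2t^2\gamma^2+\tfrac12 .$$
Let $\mathcal A$ and $\mathcal B$ be the averages of conjugation by $e^{i\theta R}$ and by $R$. Since $R^2=1$,
$$it[H,\cdot\,]=\lambda(\mathcal A-s^2\mathcal B-c^2\,\mathrm{id}).$$

Apply a Poisson number of independent conjugations to $Z$, with mean $\lambda(1+s^2)$. Each is by $e^{i\theta R}$ with probability $1/(1+s^2)$, and otherwise by $R$ together with a sign change. Summing the exponential series, the result has mean
$$e^{-2\lambda s^2}e^{itH}Ze^{-itH}=e^{-1}e^{2itH}Z,$$
because $Z$ anticommutes with $H$.

Fix a smooth odd $2\pi$-periodic function equal to $x$ on $[-1,1]$. Its sine coefficients $c_j$ satisfy $\sum_jj^2|c_j|<\infty$. Draw $j$ with probability proportional to $|c_j|$ and a uniform sign $\varsigma$. Use $t=\varsigma j/2$, and multiply the result by $\varsigma\operatorname{sgn}c_j$. With $\gamma_0=e\sum_j|c_j|$, the mean is
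$$\frac{i}{\gamma_0}\sum_jc_j\sin(jH)\,Z=\frac{iHZ}{\gamma_0}=\frac{X_{12}(-iA)}{\gamma_0}.$$
The expected number of samples used is $O(\gamma^2)$. ∎

## II. Results

**Theorem.**

*(a) There are constants $c,C>0$ with the following property. Let $k\ge C$, $M\ge2^{Ck}$ and $n\ge k\log_2M$. There is a layout of at most $M$ gates on $n+k$ qubits such that any $n$-qubit protocol which, for all fragments, estimates $v(\mathcal C)$ to within $1/3$ with probability at least $2/3$ makes at least $M^{ck}$ calls.*

*(b) For every $n\ge4$, every $k\ge1$ and every layout, there is a random $n$-qubit circuit of expected size $(2kM)^{O(k)}$ whose single $\pm1$ outcome has mean exactly $v(\mathcal C)/\gamma_0$. Hence $O(\varepsilon^{-2})$ shots give accuracy $\varepsilon$.*

Truncating (b) by Markov's inequality gives a worst-case cost $M^{O(k)}$ under the conditions of (a). The optimal cost is therefore $M^{\Theta(k)}$.

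*Proof of (a).* Let $h$ be the largest multiple of 10 not exceeding $(\log_2M)/30$. Set
$$B=2^{\lfloor(k-2)/14\rfloor},\qquad m=2(h+1)44^h,\qquad\kappa=k+2 .$$
For $C$ large, we have $B\ge2^{30}$ and $m\le100^h$, and $h$ exceeds any prescribed constant.

*The circuit.* Divide the $n+k$ qubits into a flag qubit, a direction qubit, $\kappa$ index qubits and $n-4$ data qubits. The Haar unitaries $U_p$ act on the index and data registers. Write $U_p^{\alpha\beta}=\langle\alpha|U_p|\beta\rangle$ for their blocks. Then
$$H_p:=|1\rangle\langle0|\otimes U_p+\text{h.c.}=\sum_{\alpha,\beta}H_p^{\alpha\beta},\qquad H_p^{\alpha\beta}=|1,\alpha\rangle\langle0,\beta|\otimes U_p^{\alpha\beta}+\text{h.c.}$$
Starting with the direction qubit in $|0\rangle$, the gate $e^{i\pi H_p/2}=iH_p$ followed by a flip of that qubit applies $U_p$, up to a phase.

Let $\nu=250\,m\,16^\kappa$ and $\theta=\pi/(2\nu)$. Define fragments on the $n-2$ flag, direction and data qubits by
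$$\Gamma_p^{\alpha\beta}=\exp\!\Big(i\theta\,|1\rangle\langle1|\otimes\big(|1\rangle\langle0|\otimes U_p^{\alpha\beta}+\text{h.c.}\big)\Big).$$
To implement $e^{i\theta H_p^{\alpha\beta}}$, add $\alpha\oplus\beta$ to the index if the direction is 1, and flip the flag if the index equals $\beta$. Then apply $\Gamma_p^{\alpha\beta}$ and undo the first two operations. This takes $2^{O(k)}$ gates.

Using $\nu$ Trotter rounds for each $p$ prepares
$$|\phi\rangle=U_m\cdots U_1|0\rangle$$
with error at most $m\nu(4^\kappa\theta)^2\le0.01$.

The circuit ends with a Hadamard test, controlled by the flag, of a unitary $\Phi$ on the data register. The controlled $\Phi$ is one further fragment. The total number of gates is $m^22^{O(k)}\le M$, because $m^2\le M^{0.45}$.

Let $\rho$ be the data marginal of $\phi$. We consider the two cases
$$\Phi=1\qquad\text{and}\qquad\Phi=\exp(i\pi2^\kappa\rho).$$
In the first case, $v\ge0.9$.

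In the second, let $\lambda_i$ be the $2^\kappa$ Schmidt weights of the Haar-random state $\phi$. The mean purity of a marginal in dimensions $d_1\times d_2$ is $(d_1+d_2)/(d_1d_2+1)$ [25]. This gives $\mathbb E\sum_i(\lambda_i-2^{-\kappa})^2\le2^{4-n}$. Moreover,
$$|\langle\phi|\Phi|\phi\rangle+1|\le\pi2^\kappa\max_i|\lambda_i-2^{-\kappa}| .$$
So $v\le-0.9$ with probability at least $0.99$. A correct protocol therefore distinguishes the two cases with advantage at least $0.3$.

*The hybrid argument.* Suppose a protocol makes $Q\le B^{h/5}$ calls, and condition on its classical randomness. Let $\Psi_t$ be its state, including the record, just before call $t$ in the case $\Phi=1$. By the telescoping argument of [26], its advantage is at most
$$\sum_{t\le Q}\mathbb E\,\big\|(e^{i\pi2^\kappa\rho}-1)\Psi_t\big\| . \tag{9}$$
Here $\rho$ acts on the qubits selected by the record. Records that call a different fragment are omitted.

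We first express the protocol in steps. A call to $\Gamma_p^{\alpha\beta}$ has the form $e^{\pm i\theta H}$, where $H=PHP$ is Hermitian of norm at most 1. This remains so when any unitary is substituted for $U_p$. The operator $H$ has at most four terms $AU_pA'$, one for each basis state of the two spare qubits, together with their adjoints.

Replace the call by $q=B^{h/2}$ factors
$$(P\pm i\theta H/q)\big/\sqrt{1+\theta^2/q^2}.$$
Each factor has error at most $\theta^2/q^2$, so the call has error at most $1/q$. To make $p$ independent of the record, cycle through all $m$ values and apply $P$ for the unused ones. Thus $\Psi_t$ is within $Q/q$ of a vector $\Psi'_t$ produced by at most $Q(mq+1)\le B^h$ narrow steps.

Next, since $\rho^2\le\rho$,
$$\|(e^{i\pi2^\kappa\rho}-1)\Psi_t'\|^2\le\pi^24^\kappa\langle\Psi'_t|\rho|\Psi'_t\rangle=\pi^24^\kappa\sum_{\alpha,s}\|\langle\phi|S_{\alpha s}\Psi_t'\|^2 .$$
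Here $s$ runs over the 16 basis states of the four processor qubits on which $\rho$ does not act. The record-dependent map $S_{\alpha s}=|\alpha\rangle\langle s|\otimes1$ is a fixed step.

Each summand is the squared norm of the vector obtained by appending $S_{\alpha s}$, then $U_m^\dagger,\dots,U_1^\dagger$, and finally the projector $|0\rangle\langle0|$. This makes at most $2B^h$ steps in all. Lemmas 1 and 3 bound its expectation by
$$(B^{-h}+D^{-1/2})^2+O(B^{3h}D^{-1/8})=O(B^{-2h}),$$
where we used $D\ge M^k\ge B^{40h}$. Therefore (9) is at most
$$2Q^2/q+2^{O(k)}QB^{-h}\le2B^{-h/10}+2^{O(k)}B^{-4h/5}.$$
Since $B=2^{\Omega(k)}$, this is below $0.1$ for $h$ large. The protocol cannot be correct. Hence $Q>B^{h/5}=M^{\Omega(k)}$. ∎

*Proof of (b).* Declare $\kappa=k+2$ qubits of the circuit virtual. Insert $O(k)$ SWAP gates per fragment so that every fragment acts on the other $n-2$ qubits. Pad $\mathcal C^\dagger Z_1\mathcal C$ to $2^j=O(kM)$ gates.

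We construct samplers at scale $\gamma_0$ for all blocks $\langle\alpha|V|\beta\rangle$, where $V$ is a dyadic interval of gates and $\alpha,\beta$ are basis states of the virtual qubits. Parts 1 and 3 of Lemma 4 handle single gates. For $V=V''V'$, use
$$\langle\alpha|V|\beta\rangle=\sum_\mu\langle\alpha|V''|\mu\rangle\langle\mu|V'|\beta\rangle .$$
Choosing $\mu$ uniformly and applying part 2 gives scale $2^{\kappa+1}\gamma_0^2$. Part 3 restores scale $\gamma_0$. Each level multiplies the expected size by $O(4^k)$, so the final size is $(2kM)^{O(k)}$.

Draw $W$ from the sampler for the block $\alpha=\beta=0$ of the whole product. Prepare the ancillas in $(|1\rangle+|2\rangle)/\sqrt2$ and the other qubits in $|0\rangle$. Applying $W^\dagger$ and measuring $Z$ gives mean $v(\mathcal C)/\gamma_0$. ∎

Part (a) answers the question of [9] for black-box schemes. Suppose one had running time $g(k)(nM)^{c'}$. Fix a large $k$, take $n=\lceil k\log_2M\rceil$, and let $M$ grow. Both its number of calls and the length of its record would eventually be below $\min(M^{ck},2^{n/4})$, contradicting (a). Part (b) shows that the cost is nevertheless polynomial for each fixed $k$. It escapes the impossibility result of [9] because it calls fragments and their inverses many times within one shot.

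The theorem has limits. Its constants are large, and tightness is proved only for $k=O(\log M)$. The lower bound concerns a single processor and does not constrain methods that exploit the gate-level description of the fragments. The scheme in (b) lengthens circuits, so it does not share the resistance to decoherence observed in [2] and is suited to processors limited by width rather than by noise.
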